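\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}

\title{Recovering Singular Integral Kernels by Counting Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vagharshakyan showed that every sufficiently smooth odd Calder\'on--Zygmund convolution kernel on the line is an average of Haar shifts. We give a short proof, for the same kernels and the same shifts, using only calculus and the contraction principle. It also gives the best bound for the coefficients.
\end{abstract}

\maketitle

\section{Introduction.}

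We will give an elementary proof of Vagharshakyan's theorem \cite{V}, stated below as Theorem~\ref{t.main}. It recovers an odd kernel $K$, with $x^3K''$ bounded, by averaging one Haar shift over random dyadic grids.

Petermichl \cite{P} found such a representation for the Hilbert transform, and Hyt\"onen \cite{H1} put it in the form used here. The Riesz and Beurling transforms were treated in \cite{PTV} and \cite{DV}. Together with the estimate for shifts in \cite{LPR}, Vagharshakyan's theorem gave the linear $A_2$ bound for his class of operators. Hyt\"onen \cite{H2} later represented all Calder\'on--Zygmund operators, but with shifts of unbounded complexity, so his result does not contain the one considered here.

The only earlier proof we know is that of \cite{V}. It turns the average into an integral equation whose kernel is a convolution of two step functions. This equation is differentiated twice in the sense of distributions, rewritten in logarithmic variables, and solved by taking Fourier transforms of $L_\infty$ functions and inverting in an algebra of measures. The result is then integrated back.

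We observe instead that both sides of the desired identity are weighted counts of the intervals that contain two given points. For $K$ this is Taylor's formula. For the shift it holds because, on either side of the diagonal, its kernel is a combination of indicators of squares $J\times J$. It remains to make the two weights equal. The average is never differentiated, so nothing has to be integrated back, and no distributions or Fourier transforms occur.

Several ingredients are borrowed. The equation $T\gamma=m$ of Step~3, and the fact that one of its terms outweighs the others, are from \cite{V}, where a Neumann series is also mentioned. That equation is equivalent to the representation, so it cannot be avoided. The averaging in Lemma~\ref{l.count} is the computation of \cite{H1,V}, applied to an indicator function. The formula of Step~1 underlies P\'olya's criterion for characteristic functions (see \cite{Po} and \cite[Section~2]{HS}), and Rahimi and Recht \cite{RR} combined it with randomly shifted grids to represent positive definite kernels. Our contribution is to put the Haar shift in the same form.

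The proof also gives the following sharp version of the theorem and of the converse noted at the end of \cite{V}.

\begin{corollary}\label{c.sharp}
Every bounded Borel function $\gamma$ defines by \eqref{e.main} a kernel $K$ satisfying the hypotheses of Theorem~\ref{t.main}, and
\[
\tfrac34\lVert\gamma\rVert_\infty\le\lVert x^3K''(x)\rVert_\infty\le 24\lVert\gamma\rVert_\infty .
\]
In particular, $K$ determines $\gamma$ almost everywhere. The first inequality is an equality for $K(x)=1/x$.
\end{corollary}

\section{Formulation of the Result.}

Let $\mathbb P$ be the probability on $\{0,1\}^{\mathbb Z}$ that makes the coordinates independent fair bits. For $r\in[1,2)$ and $\beta\in\{0,1\}^{\mathbb Z}$, the grid $\mathbb D_{r,\beta}$ consists of the intervals
\[
r2^n\bigl([0,1)+k+\sigma_n\bigr),\qquad n,k\in\mathbb Z,\qquad\text{where}\quad \sigma_n=\sum_{i<n}2^{i-n}\beta_i .
\]
Each $\sigma_n$ is uniformly distributed on $[0,1]$, since its binary digits are independent fair bits. For a function $f$ and an interval $I=[a,a+L)$, put $f_I(x)=L^{-1/2}f\bigl((x-a)/L\bigr)$.

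The functions $h$ and $g$ are those of \cite{V}. They vanish outside $[0,1)$ and take the following values inside it:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 &[0,\frac14)&[\frac14,\frac12)&[\frac12,\frac34)&[\frac34,1)\\ \hline
h& 7&-1&1&-7\\
g&-1&1&1&-1
\end{array}
\]
The convention at the endpoints does not matter: for fixed $x,y,r$ it affects the series below only on a null set of $\beta$.

\begin{theorem}\label{t.main}
Let $K:\mathbb R\setminus\{0\}\to\mathbb R$ be odd and differentiable, with $K'$ locally absolutely continuous. Suppose that
\[
\lim_{x\to\infty}K(x)=\lim_{x\to\infty}K'(x)=0,\qquad M:=\lVert x^3K''(x)\rVert_\infty<\infty .
\]
Then there is a Borel function $\gamma:(0,\infty)\to\mathbb R$ with $\sup|\gamma|\le\frac43M$ such that
\begin{equation}\label{e.main}
K(x-y)=\int_{\{0,1\}^{\mathbb Z}}\int_1^2\sum_{I\in\mathbb D_{r,\beta}}\gamma(|I|)\,h_I(x)\,g_I(y)\,\frac{dr}{r}\,d\mathbb P(\beta)
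\end{equation}
for all $x\ne y$. The series converges absolutely for every $r$ and $\beta$.
\end{theorem}

\begin{remark}
In the arXiv version of \cite{V}, the bound for $\gamma$ is printed with $K'''$ in place of $K''$. This is a misprint: the hypotheses and the proof there involve only $K''$. The printed bound would also contradict Corollary~\ref{c.sharp}, as one sees by replacing $K(x)$ with $\lambda K(\lambda x)$ and letting $\lambda\to0$.
\end{remark}

\section{Proof of the Theorem}

\subsection*{Step 1: The Kernel as a Count of Intervals.}
For a bounded Borel function $w$ on $(0,\infty)$ and $t>0$, put
\[
Nw(t)=\int_0^\infty(\ell-t)_+\,w(\ell)\,\frac{d\ell}{\ell^3}.
\]
The integral converges absolutely. Since $(\ell-t)_+$ is the measure of the positions in which an interval of length $\ell$ covers two points at distance $t$, it counts such intervals with the weight $w(\ell)/\ell^3$.

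Let $m$ be a Borel version of $\ell^3K''(\ell)$ with $|m|\le M$ everywhere. As $K$ and $K'$ vanish at infinity, Fubini's theorem gives
\begin{equation}\label{e.taylor}
K(t)=\int_t^\infty\!\!\int_s^\infty K''(\ell)\,d\ell\,ds=Nm(t),\qquad t>0.
\end{equation}

\subsection*{Step 2: The Shift as a Count of Intervals.}
Fix $x\ne y$ and a bounded Borel function $\gamma$, and put $t=|x-y|$. Write $A(h,g)$ for the right side of \eqref{e.main}, and use the same notation for other pairs of functions.

\begin{lemma}\label{l.count}
Let $\chi$ be the indicator of an interval of length $\theta>0$ contained in $[0,1)$. Then the series in $A(\chi,\chi)$ converges absolutely, and
\[
A(\chi,\chi)=\theta^2\,N\bigl[\gamma(\cdot/\theta)\bigr](t).
\]
\end{lemma}

\begin{proof}
Among the intervals of the grid with length $L=r2^n$, at most one contains both $x$ and $y$, and none does unless $L>t$. So the absolute values of the terms add up to at most $2\sup|\gamma|/t$, and Fubini's theorem applies. Since $\sigma_n$ is uniform,
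\[
\int\sum_{|I|=L}\chi_I(x)\chi_I(y)\,d\mathbb P
=\frac1L\int_{\mathbb R}\chi\Bigl(\frac xL-s\Bigr)\chi\Bigl(\frac yL-s\Bigr)\,ds
=\frac{(\theta L-t)_+}{L^2}.
\]
As $r$ and $n$ vary, $L$ runs once through $(0,\infty)$, and $dr/r=dL/L$. Hence $A(\chi,\chi)=\int_0^\infty(\theta L-t)_+\,\gamma(L)\,L^{-3}\,dL$. Now substitute $\ell=\theta L$.
\end{proof}

To reduce $A(h,g)$ to this case, write $h$ and $g$ as sums of their jumps:
\begin{align*}
h(u)&=\sum_{i=0}^4p_i\mathbf 1_{\{u<i/4\}},&(p_0,\dots,p_4)&=(-7,8,-2,8,-7),\\
g(v)&=\sum_{j=0}^4q_j\mathbf 1_{\{v\ge j/4\}},&(q_0,\dots,q_4)&=(-1,2,0,-2,1).
\end{align*}
Let $\chi^{ij}$ be the indicator of the interval between $i/4$ and $j/4$, closed on the left and open on the right. If $u>v$, the conditions $u<i/4$ and $v\ge j/4$ together say that $i>j$ and that both points lie in this interval. Therefore
\begin{equation}\label{e.squares}
h(u)g(v)=\sum_{i>j}p_iq_j\,\chi^{ij}(u)\,\chi^{ij}(v),\qquad u>v.
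\end{equation}
For $u<v$ the same formula holds with the sum over $i<j$. Indeed, $\sum p_i=\sum q_j=0$, so replacing each indicator in the jump expansions by its complement only changes the signs of $h$ and $g$.

Apply these formulas on each $I$. The series in $A(h,g)$ becomes a finite combination of the series in Lemma~\ref{l.count}, with $\theta=|i-j|/4$, so it converges absolutely. The terms with $i-j=d$ have total coefficient $c_d=\sum_{i-j=d}p_iq_j$, where
\[
c_1=-8-4+14=2,\quad c_2=2+16=18,\quad c_3=-8-14=-22,\quad c_4=7.
\]
Also $c_{-d}=-c_d$, because $p_{4-i}=p_i$ and $q_{4-j}=-q_j$. The lemma now gives
\begin{equation}\label{e.average}
A(h,g)=\sgn(x-y)\,N[T\gamma](|x-y|),
\end{equation}
where
\[
T\gamma(\ell)=\sum_{d=1}^4c_d\Bigl(\frac d4\Bigr)^2\gamma\Bigl(\frac{4\ell}{d}\Bigr)
=\frac{\gamma(4\ell)+36\gamma(2\ell)-99\gamma(4\ell/3)+56\gamma(\ell)}{8}.
\]

\subsection*{Step 3: Matching the Weights.}
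Since $K$ is odd, \eqref{e.taylor} and \eqref{e.average} show that \eqref{e.main} holds as soon as $T\gamma=m$. With $\ell=3s/4$, this equation reads
\[
\gamma(s)=\frac{\gamma(3s)+36\gamma(3s/2)+56\gamma(3s/4)-8m(3s/4)}{99}.
\]
The right side is a contraction, with constant $93/99$, of the complete space of bounded Borel functions on $(0,\infty)$ with the supremum norm. Its fixed point $\gamma$ satisfies $99\sup|\gamma|\le93\sup|\gamma|+8M$, that is, $\sup|\gamma|\le\frac43M$. This proves Theorem~\ref{t.main}. \qed

\begin{proof}[Proof of Corollary~\ref{c.sharp}]
By \eqref{e.average}, the kernel defined by $\gamma$ is odd, and for $t>0$ it equals $\int_t^\infty\!\int_s^\infty T\gamma(\ell)\,\ell^{-3}\,d\ell\,ds$. So it satisfies the hypotheses of the theorem, and $\ell^3K''(\ell)=T\gamma(\ell)$ almost everywhere. By the triangle inequality,
\[
(99-93)\lVert\gamma\rVert_\infty\le8\lVert T\gamma\rVert_\infty\le(99+93)\lVert\gamma\rVert_\infty .
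\]
These are the stated bounds, and uniqueness follows by linearity. Finally, $\gamma\equiv-8/3$ gives $T\gamma\equiv2$ and $K(x)=1/x$.
\end{proof}

\begin{remark}
If one is free to change $h$, even the fixed point can be dropped. Keep $g$, and give $h$ the values $1,3,-3,-1$ on the four quarters. Step~2 applies with $(p_0,\dots,p_4)=(-1,-2,6,-2,-1)$ and $(c_1,\dots,c_4)=(16,-10,0,1)$, so that $T\gamma(\ell)=\gamma(4\ell)-\frac52\gamma(2\ell)+\gamma(\ell)$. The number $2^{-|k-1|}-\frac52\,2^{-|k|}+2^{-|k+1|}$ equals $-\frac32$ for $k=0$ and vanishes for all other integers $k$. Hence, for this shift, \eqref{e.main} holds with
\[
\gamma(\ell)=-\frac23\sum_{k\in\mathbb Z}2^{-|k|}\,m(2^{k-1}\ell),\qquad \sup|\gamma|\le2M .
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{DV} O.~Dragi\v{c}evi\'c and A.~Volberg, \emph{Sharp estimate of the Ahlfors--Beurling operator via averaging martingale transforms}, Michigan Math. J. \textbf{51} (2003), 415--435.

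\bibitem{HS} C.~Hainzl and R.~Seiringer, \emph{General decomposition of radial functions on $\mathbb R^n$ and applications to $N$-body quantum systems}, Lett. Math. Phys. \textbf{61} (2002), 75--84; arXiv:math-ph/0107011.

\bibitem{H1} T.~Hyt\"onen, \emph{On Petermichl's dyadic shift and the Hilbert transform}, C. R. Math. Acad. Sci. Paris \textbf{346} (2008), 1133--1136.

\bibitem{H2} T.~Hyt\"onen, \emph{The sharp weighted bound for general Calder\'on--Zygmund operators}, Ann. of Math. (2) \textbf{175} (2012), 1473--1506.

\bibitem{LPR} M.~Lacey, S.~Petermichl and M.~C.~Reguera, \emph{Sharp $A_2$ inequality for Haar shift operators}, Math. Ann. \textbf{348} (2010), 127--141.

\bibitem{P} S.~Petermichl, \emph{Dyadic shifts and a logarithmic estimate for Hankel operators with matrix symbol}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{330} (2000), 455--460.

\bibitem{PTV} S.~Petermichl, S.~Treil and A.~Volberg, \emph{Why the Riesz transforms are averages of the dyadic shifts?}, Publ. Mat., Vol. Extra (2002), 209--228.

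\bibitem{Po} G.~P\'olya, \emph{Remarks on characteristic functions}, Proceedings of the Berkeley Symposium on Mathematical Statistics and Probability, Univ. of California Press, 1949, 115--123.

\bibitem{RR} A.~Rahimi and B.~Recht, \emph{Random features for large-scale kernel machines}, Advances in Neural Information Processing Systems \textbf{20} (2007), 1177--1184.

\bibitem{V} A.~Vagharshakyan, \emph{Recovering singular integrals from Haar shifts}, Proc. Amer. Math. Soc. \textbf{138} (2010), 4303--4309; arXiv:0911.4968.

\end{thebibliography}

\end{document}
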